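\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qc}{\operatorname{qc}}
\newcommand{\supp}{\operatorname{supp}}

\title{The optimal query-complexity polynomial Freiman--Ruzsa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a set $A \subset \Z^d$ with doubling $K$ has a subset of size at least $|A|/(4K)$ with coordinate query complexity at most $\lceil \log_2 K\rceil$. More precisely, for every $K$ and $q$ we determine, up to an absolute constant factor, the proportion of $A$ that can be guaranteed with $q$ queries. The analogous statement for affine dimension is false, even if any fixed power of $K$ may be lost.

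As an application we obtain a ``few products, many sums'' estimate for $2k$-th moments with the correct power of $k$.
\end{abstract}

\maketitle

\section*{Notation and preliminaries}

We write $X \ll Y$ or $Y \gg X$ if $X \le CY$ for an absolute constant $C$, and $X \asymp Y$ if $X\ll Y\ll X$. We put $x_+ := \max(x,0)$. The sets $A,B$ are finite, and nonempty unless they arise as subsets of a given set. Sumsets and product sets are denoted by $A+B$ and $AB$, and $kA$ is the $k$-fold sumset.

A \emph{coordinate query} to a point $x \in \Z^d$ returns one of the integers $\pi_1(x), \dots, \pi_d(x)$. The \emph{coordinate query complexity} $\qc(A)$ is the least $q$ such that an unknown element of $A$ can always be identified by at most $q$ queries, each of which may depend on the previous answers. For an integer $q \geq 0$ let
$$
D_q(A) := \max \{ |B| : B \subset A,\ \qc(B) \le q \},
$$
and let $D_q(A) := 0$ if $q<0$ or $A = \emptyset$. If $A_0, \dots, A_m$ are the fibers of $A$ with respect to some coordinate, then
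\begin{equation} \label{eq:D}
D_q(A) \ge \max_i D_q(A_i) \quad \text{and} \quad D_q(A) \ge \sum_i D_{q-1}(A_i).
\end{equation}
For the second inequality, query that coordinate first.

For a set $A$ of integers and an integer $k \geq 1$ put
$$
\lambda_k(A) := \max \Big\{ \Big\| \sum_{n \in A} c_n e^{2\pi i n x} \Big\|^2_{L_{2k}([0,1])} : \sum_{n \in A} |c_n|^2 = 1 \Big\}.
$$
Equal weights and the Cauchy--Schwarz inequality give
\begin{equation} \label{eq:kA}
|kA| \ge (|A|/\lambda_k(A))^k.
\end{equation}

\section{Introduction}

\subsection{Query complexity and small doubling}

Let $A \subset \Z^d$ satisfy $|A+A| \le K|A|$. The weak polynomial Freiman--Ruzsa conjecture asked for a subset of size $K^{-O(1)}|A|$ and affine dimension $O(\log K)$. Zhelezov and P\'alv\"olgyi \cite{ZP} introduced query complexity as a substitute for dimension, and proved that for $0 < \epsilon \le 1$
\begin{equation} \label{eq:ZP}
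D_{\lfloor \epsilon \log_2 |A| \rfloor}(A) \ge K^{-2/\epsilon}|A|.
\end{equation}
A stronger form, with density $K^{-O(1)}$ and $O(\log K)$ queries, is attributed to them and given an entropic proof by Green, Manners and Tao \cite{GMT}. The conjecture itself was then settled by Gowers, Green, Manners and Tao \cite{GGMT}, using a reduction from \cite{GMT}. See also Cohen and Zakharov \cite{CZ} for sets of moderate doubling in $\mathbb{F}_2^n$.

These results leave open the best exponent of $K$ and the best multiple of $\log K$. Simplices show that the exponent is at least $1$, and boxes show that $\lfloor \log_2 K \rfloor$ queries are needed for any positive proportion. That number of queries suffices by the Freiman--Bilu theorem, but the density in the quantitative version of Green and Tao \cite{GT1} is exponentially small in a power of $K$. We show that the two optimal values are attained simultaneously.

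\begin{Theorem}[Optimal query-complexity PFR] \label{thm:main}
Let $A \subset \Z^d$ satisfy $|A+A| \le K|A|$, and let $q \geq 0$ be an integer with $2^{q+1} > K$. Then
$$
D_q(A) \ge \Big(1 - \frac{K}{2^{q+1}}\Big)^2 \frac{|A|}{K}.
$$
In particular, $A$ has a subset of size at least $|A|/(4K)$ with coordinate query complexity at most $\lceil \log_2 K \rceil$.
\end{Theorem}

If absolute constants are ignored, the problem can be solved in the whole range of the parameters. Let $\delta(K,q)$ be the infimum of $D_q(A)/|A|$ over all $d$ and all $A \subset \Z^d$ with $|A+A| \le K|A|$.

\begin{Theorem}[The extremal density] \label{thm:full}
Uniformly for real $K \ge 1$ and integers $q \ge 0$,
$$
\delta(K,q) \asymp \min \Big\{ 1,\ \frac{q+1}{K},\ \frac{(2^{q+1}-K)_+}{(q+1)K} \Big\}.
$$
In particular, $\delta(K, \lceil \log_2 K \rceil) \asymp \log(2K)/K$.
\end{Theorem}

The upper bound comes from the two examples just mentioned.

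\begin{Proposition} \label{prop:examples}
We have $\delta(K,q) \le \frac{2(q+1)}{K}$ and $\delta(K,q) \le \frac{4(2^{q+1}-K)_+}{(q+1)K}$.
\end{Proposition}
\begin{proof}
Let $A = \{0, \vec e_1, \dots, \vec e_n\}$ with $n = \lfloor 2K \rfloor - 2$. Its doubling is $(n+2)/2 \le K$, and $|A| \ge K/2$. Following the branch of a strategy on which every answer is $0$, we see that $D_q(A) \le q+1$. This gives the first bound.

Next let $A = \{1, \dots, m\}^{q+1}$. Then $D_q(A) \le |A|/m$, and the doubling is $(2-1/m)^{q+1} \le 2^{q+1}e^{-(q+1)/(2m)}$. If $K \ge 2^{q+1}$, let $m \to \infty$. Otherwise put $x = \frac{(q+1)K}{2(2^{q+1}-K)}$. We have to show that $\delta(K,q) \le 2/x$, so we may assume $x \geq 1$. Take $m = \lfloor x \rfloor \ge x/2$. Then $e^{(q+1)/(2m)} \ge 1 + \frac{q+1}{2x} = 2^{q+1}/K$, so the doubling is at most $K$.
\end{proof}

Theorem~\ref{thm:main} also gives the asymptotically correct exponent in \eqref{eq:ZP}.

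\begin{Corollary} \label{cor:eps}
Let $0 < \epsilon \le 1$. Every $A \subset \Z^d$ with $|A+A| \le K|A|$ has a subset of size at least $(16K)^{-1-\frac{1}{4\epsilon}}|A|$ with coordinate query complexity at most $\epsilon \log_2 |A|$. The exponent $1 + \frac{1}{4\epsilon}$ cannot be replaced by a number smaller than $\frac{1}{4\epsilon} - \frac{\epsilon}{4}$.
\end{Corollary}

It is natural to ask whether Theorem~\ref{thm:main} is a consequence of an equally sharp statement about dimension. It is not.

\begin{Theorem}[No analogue for dimension] \label{thm:dim}
For every $C > 0$ there is $\eta > 0$ with the following property. For arbitrarily large $K$ there are $d$ and $A \subset \Z^d$ with $|A+A| \le K|A|$ such that every affine subspace of dimension at most $(1+\eta)\log_2 K$ contains at most $K^{-C}|A|$ points of $A$.
\end{Theorem}

With twice as many queries, one can fix the coordinates in advance. For $S \subset \{1, \dots, d\}$ let $\pi_S$ be the projection to the coordinates in $S$.

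\begin{Proposition} \label{prop:nonadaptive}
If $A \subset \Z^d$ and $|A+A| \le K|A|$, then $|\pi_S(A)| \ge |A|/(4K)$ for some $S$ with $|S| \le 2\lceil \log_2 K\rceil$.
\end{Proposition}

\begin{Remark}
We do not know whether the factor $2$ can be removed here. Nor do we know whether some affine subspace of dimension $O(\log K)$ always contains $\gg |A|/K$ points of $A$.
\end{Remark}

The proof of Theorem~\ref{thm:main} works on the tree of fibers of $A$, as in \cite{ZP}. In place of the largest binary subtree we use a quantity $\Phi(A) \le |A+A|$ that depends on the whole tree. We then charge each element of $A$ a random number of queries. The same $\Phi(A)$ controls both the exponential moment of this number and the weight of the elements that are charged few queries.

\subsection{Few products, many sums}

Bourgain and Chang \cite{BC} proved that integer sets with small product set have small $\lambda_k$, and \cite{ZP} derived this from \eqref{eq:ZP}. The same argument applied to the results of \cite{GMT} gives $\lambda_k(A) \le K^{O(\log k)}$ for $k \geq 2$, where $K = |AA|/|A|$. Theorem~\ref{thm:main} yields the following explicit form.

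\begin{Theorem}[Few products, many sums] \label{thm:sumprod}
Let $A$ be a set of positive integers with $|AA| \le K|A|$. Then for every $k \ge 1$
$$
\lambda_k(A) \le 4K^2 (2k-1)^{\lceil \log_2 K \rceil}.
$$
\end{Theorem}

The power of $k$ is optimal when $K = 2^d$. Indeed, let $A$ consist of the numbers $p_1^{e_1} \cdots p_d^{e_d}$ with $0 \le e_i < k$, where the $p_i$ are distinct primes. Then $|AA| \le 2^d|A|$ and $|kA| \le k(p_1 \cdots p_d)^k$, so \eqref{eq:kA} gives $\lambda_k(A) \ge k^d/(2p_1 \cdots p_d)$.

\section{Proof of Corollary~\ref{cor:eps}}

We first deduce the corollary from Theorem~\ref{thm:main}, by means of an inequality of Loomis--Whitney type.

\begin{lemma} \label{lm:LW}
If $k \geq 1$, $\qc(B) \le k$ and $0 \le q \le k$, then $D_q(B) \ge |B|^{q/k}$.
\end{lemma}
\begin{proof}
We use induction on $k$. The cases $q = 0$, $q = k$ and $|B|=1$ are trivial. Otherwise the first query splits $B$ into fibers $B_i$ with $\qc(B_i) \le k-1$. Put $D = D_q(B)$. By \eqref{eq:D} and induction, $|B_i|^{q/(k-1)} \le D$ and $\sum_i |B_i|^{(q-1)/(k-1)} \le D$. Hence
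$$
|B| \le \max_i |B_i|^{\frac{k-q}{k-1}} \sum_i |B_i|^{\frac{q-1}{k-1}} \le D^{k/q}. \qedhere
$$
\end{proof}

We may assume $|A| > 1$, so that $k := \lceil \log_2 K \rceil \ge 1$. Put $n = \log_2 |A|$ and $q = \lfloor \epsilon n \rfloor$. Theorem~\ref{thm:main} gives $D_k(A) \ge |A|/(4K) \ge 2^{n-k-2}$, which suffices if $q \ge k$. If $q < k$, then Lemma~\ref{lm:LW} and $n < (q+1)/\epsilon$ give
\begin{align*}
\log_2 \frac{|A|}{D_q(A)} &\le n - \frac qk (n-k-2) \le \frac{(q+1)(k-q)}{\epsilon k} + k+1 \\
&\le \frac{(k+1)^2}{4\epsilon k} + k+1 \le \Big(1 + \frac{1}{4\epsilon}\Big)(k+3).
\end{align*}
Since $2^{k+3} \le 16K$, the first assertion follows.

For the second, let $j \ge 1$ be an integer nearest to $1/(2\epsilon)$, and take $A = \{1, \dots, 2^j\}^d$ and $K = 2^d$ with $d \to \infty$. A subset of query complexity at most $\epsilon j d$ has size at most $2^{\epsilon j^2 d} = K^{-j(1-\epsilon j)}|A|$, and $j(1-\epsilon j) \ge \frac{1}{4\epsilon} - \frac{\epsilon}{4}$. \qed

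\section{Background on sumsets and lattice paths}

In this section and the next, a \emph{sequence} is a finite non-increasing sequence of non-negative reals. For sequences $f = (f_0, \dots, f_m)$ and $g = (g_0, \dots, g_n)$, let $P(f,g)$ be the maximum of $\sum_{(i,j) \in \gamma} f_i g_j$ over lattice paths $\gamma$ from $(0,0)$ to $(m,n)$ with steps $(1,0)$ and $(0,1)$.

Reducing sumset bounds to one-dimensional weighted inequalities is a standard device; see \cite{MRSZ, GR}. We use it in the following form.

\begin{lemma} \label{lm:fibers}
Let $A_x$ and $B_y$ be the nonempty fibers of $A, B \subset \Z^d$ with respect to one coordinate. Suppose that $|A_x + B_y| \ge F(x)G(y)$ for all $x,y$, where $F, G \ge 0$. If $f$ and $g$ list the values of $F$ and $G$ in non-increasing order, then $|A+B| \ge P(f,g)$.
\end{lemma}
\begin{proof}
The $i+1$ values of $x$ with largest $F(x)$ and the $j+1$ values of $y$ with largest $G(y)$ have at least $i+j+1$ distinct sums. So the $(i+j+1)$-th largest fiber of $A+B$ has size at least $f_i g_j$. Now sum along a path.
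\end{proof}

\begin{Definition}
A \emph{partition} for $f = (f_0, \dots, f_m)$ is a splitting of $\{1, \dots, m\}$ into consecutive blocks $(k_{j-1}, k_j]$, where $0 = k_0 < \dots < k_r = m$. We let $\phi(f)$ be the maximum over all partitions of
$$
f_0^2 + \sum_{j=1}^r (f_{k_{j-1}} + f_{k_j}) \sum_{k_{j-1} < i \le k_j} f_i.
$$
\end{Definition}

The partition into singletons shows that
\begin{equation} \label{eq:singletons}
\phi(f) \ge 2\|f\|_2^2 - f_0^2.
\end{equation}

Gon\c{c}alves and Radchenko \cite{GR} identified $P(f,g)$ as a mixed area and deduced that $P(f,g)^2 \ge P(f,f)P(g,g)$. Since $\phi(f) \le P(f,f)$, their result contains the second assertion of the next lemma. We also need the additive version, so we give a direct proof.

\begin{lemma} \label{lm:path}
If $f_0 = g_0 = 1$, then $P(f,g) \ge \frac12(\phi(f) + \phi(g))$. Consequently $P(f,g) \ge \sqrt{\phi(f)\phi(g)}$ for all sequences $f,g$.
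\end{lemma}
\begin{proof}
The second assertion follows from the first by homogeneity. By continuity we may assume that $f$ and $g$ are positive and strictly decreasing. Fix an optimal partition for $f$, and append a zero term as an extra block, so that the intervals $I_j = (f_{k_j}, f_{k_{j-1}}]$ tile $(0,1]$. Define intervals $J_l$ from $g$ in the same way. The zero terms do not change $P(f,g)$.

Let $p_{jl}$ be the probability that a uniform point of $I_j$ exceeds an independent uniform point of $J_l$. It is non-increasing in $j$ and non-decreasing in $l$. Hence for every $u \in (0,1)$ there is a path that runs through whole blocks, and takes block $j$ of $f$ before block $l$ of $g$ exactly when $p_{jl} > u$. Choose $u$ uniformly.

While the path runs through block $j$ of $f$, the current term of $g$ equals the total length of the $J_l$ with $p_{jl} > u$. Its expectation is $\sum_l |J_l| p_{jl}$, which is the midpoint $\frac12(f_{k_{j-1}} + f_{k_j})$ of $I_j$. The symmetric statement holds for the blocks of $g$. So the expected path sum is $\frac12(\phi(f) + \phi(g))$.
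\end{proof}

\begin{Definition} \label{def:Phi}
For the one-point set in $\Z^0$ put $\Phi = 1$. For $A \subset \Z^d$ with $d \geq 1$, let $A_0, \dots, A_m \subset \Z^{d-1}$ be the nonempty fibers with respect to $\pi_1$, ordered so that $f_i := \Phi(A_i)^{1/2}$ is non-increasing. Put $\Phi(A) := \phi(f)$.
\end{Definition}

By Lemmas~\ref{lm:fibers} and \ref{lm:path} and induction on $d$, we have $|A+B| \ge \sqrt{\Phi(A)\Phi(B)}$ for all $A,B\subset\Z^d$. In particular,
\begin{equation} \label{eq:Phi}
\Phi(A) \le |A+A|.
\end{equation}

The next lemma is needed only in Theorem~\ref{thm:full}, when $K$ is close to $2^{q+1}$.

\begin{lemma} \label{lm:threshold}
If $|A+A| \le K|A|$ and $k \ge 1$, then
$$
D_{k-1}(A) \ge \frac{1 - K^2/4^{k}}{k}\, D_k(A).
$$
\end{lemma}
\begin{proof}
We may assume $d \geq 1$. Put $E_k(B) = (D_k(B) - kD_{k-1}(B))_+$. It suffices to prove that for all $A, B \subset \Z^d$ and $k \ge 0$
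$$
|A+B| \ge 2^k |A| \sqrt{E_k(B)/D_k(A)},
$$
and then to take $B = A$. For $k = 0$ this says that $|A+B| \ge |A|$.

Let $k \ge 1$. Take fibers with respect to the first coordinate queried in a strategy attaining $D_k(B)$, or any coordinate if no query is made. Then $D_k(B) \le \sum_y D_{k-1}(B_y)$. Put
$$
F(x) = |A_x|/\sqrt{D_{k-1}(A_x)}, \qquad G(y) = \sqrt{E_{k-1}(B_y)}.
$$
By induction and Lemma~\ref{lm:fibers}, $|A+B| \ge 2^{k-1}P(f,g)$.

Let $g^- = (g_1, g_2, \dots)$. We claim that $P(f,g) \ge 2\|f\|_2\|g^-\|_2$. We may assume that $g^- \neq 0$ and normalize $f_0 = g_1 = 1$. Then Lemma~\ref{lm:path} and \eqref{eq:singletons} give
$$
P(f,g) \ge 1 + P(f,g^-) \ge \|f\|_2^2 + \|g^-\|_2^2,
$$
which proves the claim. Finally, $\|f\|_2^2 \ge |A|^2/D_k(A)$ by Cauchy--Schwarz and \eqref{eq:D}. Also by \eqref{eq:D},
$$
\|g\|_2^2 \ge D_k(B) - (k-1)D_{k-1}(B) \quad \text{and} \quad g_0^2 \le D_{k-1}(B),
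$$
so $\|g^-\|_2^2 \ge E_k(B)$.
\end{proof}

\section{Query probabilities and weights on the tree}

The following lemma is the main step. One should think of $\theta_i$ as the probability that an element of the $i$-th fiber is charged a query at the current coordinate. Theorem~\ref{thm:main} uses only (a) and the case $\rho = 1$ of (b).

\begin{lemma}[Query probabilities] \label{lm:key}
There is an absolute constant $\rho > 1$ such that for every positive sequence $f = (f_0, \dots, f_m)$ there are $\theta_0, \dots, \theta_m \in [0,1]$ satisfying
\begin{enumerate}
\item[(a)] $\sum_i (1+\theta_i) f_i^2 \le \phi(f)$;
\item[(b)] $\sum_i (1-\theta_i) f_i + \rho \big( \sum_i \theta_i^2 f_i^2 \big)^{1/2} \le \phi(f)^{1/2}$;
\item[(c)] $\theta_i \ge \frac14$ for $i \ge 1$, and either $\theta_0 \ge \frac14$ or $\sum_{i \ge 1} f_i^2 \le 2\theta_0 f_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
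If $m = 0$, take $\theta_0 = 0$. Otherwise normalize $f_0 = 1$ and write
$$
a = f_1, \qquad b = f_2, \qquad \ell = \sum_{i \ge 2} f_i, \qquad z = \sum_{i \ge 2} f_i^2,
$$
with $b = 0$ if $m = 1$. Thus $b^2 \le z \le b\ell$. Define $h$ by
$$
\phi(f) = 1 + a + a^2 + 2z + h.
$$
We use four partitions: all singletons; $\{1,2\}$ followed by singletons; $\{1\}, \{2, \dots, m\}$; and a single block. The first two give \eqref{eq:h1} below, and the other two give \eqref{eq:h2} and \eqref{eq:h3}:
\begin{align}
h &\ge b(a-b) + (b-a^2)_+, \label{eq:h1} \\
h &\ge a\ell - 2z, \label{eq:h2} \\
h &\ge \ell - 2z - a^2. \label{eq:h3}
\end{align}
These also hold for $m = 1$, when $h = 0$.

Given the $\theta_i$, put
$$
V = \sum_i (1-\theta_i) f_i, \qquad U = \Big(\sum_i \theta_i^2 f_i^2\Big)^{1/2}, \qquad \Gamma = \phi(f) - (V+U)^2.
$$
We will choose the $\theta_i$ so that (a) and (c) hold, $V \le 1$, and
\begin{equation} \label{eq:Gamma}
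\Gamma \gg \min(1,U).
\end{equation}
This implies (b) for $\rho$ close enough to $1$. Indeed, if $U \le 3$ and $\rho \le 2$, then $(V+\rho U)^2 - (V+U)^2 \le 11(\rho-1)U$. If $U > 3$, then (a) and $1 + \theta_i \ge 2\theta_i^2$ give $\phi(f)^{1/2} \ge \sqrt2\, U \ge V + 1.08\,U$.

Put $t^2 = a^2 + z$ and $y_0 = a(1-a) + h$, so that $\phi(f) = 1 + 2t^2 + y_0$.

\medskip
\textbf{Case 1: $y_0 \ge 0.26$ or $a \le 1/2$.}
Take $\theta_0 = y := \min(y_0, 0.26)$ and $\theta_i = 1$ for $i \ge 1$. Then (a) holds, $V = 1-y$ and $U^2 = y^2 + t^2$. The identity $(V+U)^2 = 2V^2 + 2U^2 - (V-U)^2$ gives
\begin{equation} \label{eq:case1}
\Gamma \ge (V-U)^2 - (1-y)(1-4y).
\end{equation}
If $y = 0.26$, then $\Gamma \ge 0.74 \cdot 0.04$ and (c) holds.

So let $y = y_0 < 0.26$ and $a \le 1/2$. Put $w = h + a^2 = y - a + 2a^2 \le y$. By \eqref{eq:h1} we have $b \le w$, and then \eqref{eq:h3} gives $z \le b\ell \le w(w+2z)$. Therefore
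\begin{equation} \label{eq:t}
t^2 \le a^2 + \psi(y - a + 2a^2), \qquad \text{where } \psi(w) := \frac{w^2}{1-2w}.
\end{equation}
The function $\psi$ is increasing and convex on $[0,1/2)$. If $y \ge 1/4$, then (c) holds and
$$
U^2 \le 0.26^2 + \tfrac14 + \psi(0.26) < 0.68^2.
$$
As $V \ge 0.74$, we get $\Gamma \ge 0.06^2$ from \eqref{eq:case1}.

If $y < 1/4$, write $y = s(1-s)$ with $0 < s < 1/2$. Then $a \le s$, because $a(1-a) \le y$. For $x \in [0,s]$ we have $0 \le y - x + 2x^2 \le y$, so $x^2 + \psi(y-x+2x^2)$ is a convex function of $x$ on this interval. Its values at the endpoints are
$$
\frac{s^2(1-s)^2}{s^2 + (1-s)^2} \le s^2 \quad \text{and} \quad s^2 + \frac{s^4}{1-2s^2} \le s^2 + 2s^4.
$$
By \eqref{eq:t}, $t^2 \le s^2 + 2s^4 \le 2y$, which gives (c). Moreover $U^2 \le s^2(2 - 2s + 3s^2) \le 2s^2$. Put
$$
\sigma = \sqrt{(1-y)(1-4y)} = (1-2s)\sqrt{1-y}.
$$
Using $\sqrt{1-y} \le 1 - y/2$, we obtain
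$$
V - \sigma \ge s\Big(\frac32 - \frac s2 + s^2\Big) \ge \frac{23}{16}s \ge U + \frac{s}{50}.
$$
Since $\sigma + s \ge 1/2$, inequality \eqref{eq:case1} yields $\Gamma \ge (\sigma + s/50)^2 - \sigma^2 \gg s \gg U$.

\medskip
\textbf{Case 2: $y_0 < 0.26$ and $a > 1/2$.}
Put $\tau = a/(1+a)$, and take $\theta_0 = \tau$, $\theta_1 = 1-\tau$ and $\theta_i = 1$ for $i \ge 2$. Then (c) holds. The left side of (a) equals $1 + a + a^2 + 2z$, so (a) holds too. We have
$$
V = 1 + a - 2\tau = \frac{1+a^2}{1+a} \le 1, \qquad U^2 = 2\tau^2 + z.
$$

Suppose first that $b \le a/3$. Then $h \ge 3b\ell - 2z \ge z$ by \eqref{eq:h2}. Put $U_0 = \sqrt2\,\tau$. Since $U \le U_0 + z/(2U_0)$ and $V/U_0 = (1+a^2)/(\sqrt2\, a) \le 2$, we have $(V+U)^2 \le (V+U_0)^2 + 3z$. Hence
$$
\Gamma \ge 1 + a + a^2 - (V+U_0)^2 = (3 - 2\sqrt2)(a - 2\tau^2) \gg 1,
$$
because $2\tau^2 \le a/2$.

Now suppose that $b > a/3$. As a function of $b$, the right side of \eqref{eq:h1} is concave on $[a/3, a^2]$ and increasing on $[a^2, a]$. Thus
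$$
h \ge a^2 \min\{2/9,\ a(1-a)\}.
$$
If $a \le 2/3$, this gives $y_0 \ge 2/9 + 1/18 > 0.26$, a contradiction. So $a > 2/3$ and $h \ge \frac{8}{27}(1-a)$. Expanding as in Case 1, we find that
$$
\Gamma = h + (V-U)^2 - \frac{(1-a)^2(1-a+a^2)}{(1+a)^2}.
$$
The last fraction is at most $\frac{3}{25}(1-a) \le h/2$, so $\Gamma \ge h/2 + (V-U)^2$. We are done if $h \ge 0.01$. Otherwise $a > 0.96$, and $b(a-b) \le h$ forces $b > 0.92$. Then $U^2 \ge 2\tau^2 + b^2 > 1.3$ while $V \le 1$, and again $\Gamma \gg 1$. This proves \eqref{eq:Gamma} in all cases.
\end{proof}

\begin{Definition}[Query weights]
We attach to each $x \in A$ a probability distribution $(p_j^A(x))_{j \in \Z}$ supported on $\{0, \dots, d\}$. For $d = 0$ it is concentrated at $0$. For $d \geq 1$, take $A_i$ and $f_i$ from Definition~\ref{def:Phi} and $\theta_i$ from Lemma~\ref{lm:key}. For $x$ in the fiber $A_i$ put
$$
p_j^A(x) := (1-\theta_i)\, p_j^{A_i}(x) + \theta_i\, p_{j-1}^{A_i}(x).
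$$
For $B \subset A$ put $N_j(B) := \sum_{x \in B} p_j^A(x)$, so that $\sum_j N_j(B) = |B|$.
\end{Definition}

\begin{Proposition} \label{prop:weights}
For every $A \subset \Z^d$, every $B \subset A$ and every integer $q$,
\begin{align}
\sum_j 2^j N_j(A) &\le \Phi(A), \label{eq:W1} \\
\sum_{j \le q} \rho^j N_j(B) &\le \sqrt{D_q(B)\,\Phi(A)}, \label{eq:W2} \\
N_q(A) &\le \tfrac34\, 2^{-q}\Phi(A) + D_q(A). \label{eq:W3}
\end{align}
\end{Proposition}
\begin{proof}
We use induction on $d$; the case $d = 0$ is immediate. Let $B_i \subset A_i$ be the fibers of $B$, and let $N_j^i$ denote the weights defined from $A_i$. Then
$$
N_j(B) = \sum_i \big( (1-\theta_i) N_j^i(B_i) + \theta_i N_{j-1}^i(B_i) \big).
$$
The left side of \eqref{eq:W1} is therefore at most $\sum_i (1+\theta_i) f_i^2$, and (a) applies. The left side of \eqref{eq:W2} is at most
$$
\sum_i (1-\theta_i) f_i \sqrt{D_q(B_i)} + \rho \sum_i \theta_i f_i \sqrt{D_{q-1}(B_i)}.
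$$
Apply the first inequality of \eqref{eq:D} to the first sum. To the second sum apply Cauchy--Schwarz and the second inequality of \eqref{eq:D}. Then \eqref{eq:W2} follows from (b).

For \eqref{eq:W3}, put $X_q = 2^q N_q(A) - \frac34\Phi(A)$, and define $X_q^i$ from $A_i$ in the same way. We must show that $X_q \le 2^q D_q(A)$. By (a),
$$
X_q \le \sum_i T_i, \qquad \text{where } T_i := (1-\theta_i) X_q^i + 2\theta_i X_{q-1}^i.
$$
By \eqref{eq:W1}, each of $X_q^i$ and $X_{q-1}^i$ is at most $f_i^2/4$, and their sum is at most $-f_i^2/2$. This and the induction hypothesis give two alternatives.
\begin{itemize}
\item If $X_q^i \le 0$, then $T_i \le 2\theta_i X_{q-1}^i \le \min\{2^q D_{q-1}(A_i),\ f_i^2/2\}$.
\item If $X_q^i > 0$, then $T_i \le X_q^i - \theta_i f_i^2$, which is at most $0$ when $\theta_i \ge 1/4$.
\end{itemize}
Unless $X_q^0 > 0$ and $\theta_0 < 1/4$, we conclude from (c) and \eqref{eq:D} that $X_q \le 2^q \sum_i D_{q-1}(A_i) \le 2^q D_q(A)$. In the remaining case (c) gives
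$$
X_q \le X_q^0 - \theta_0 f_0^2 + \frac12 \sum_{i \ge 1} f_i^2 \le X_q^0 \le 2^q D_q(A_0) \le 2^q D_q(A). \qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:full}}

Let $|A+A| \le K|A|$ with $K < 2^{q+1}$. Write $N = |A|$ and $D = D_q(A)$, and put $\Sigma = \sum_{j \le q} N_j(A)$. By \eqref{eq:Phi} we have $\Phi(A) \le KN$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:W1} gives $N - \Sigma \le 2^{-q-1}KN$, and \eqref{eq:W2} gives $\Sigma \le \sqrt{DKN}$. Hence $(1 - K/2^{q+1})N \le \sqrt{DKN}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The upper bound is Proposition~\ref{prop:examples}, and the lower bound is trivial for $K \ge 2^{q+1}$. So we keep the notation above. We first improve the estimate for $\Sigma$.

\textbf{Claim.} We have $\Sigma \ll D + \sqrt{DKN/(q+1)}$.

Put $c(B) = \qc(B) + 1$ for nonempty $B$, and $c(\emptyset) = 0$. Then $c(B \cup B') \le c(B) + c(B')$. Indeed, running the strategies for $B$ and $B'$ leaves at most two candidates, and one more query separates them.

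Let $\mu = 2D/(q+1)$, and let $R$ be maximal among the subsets of $A$ with $c(R) \le q+1$ and $|R| \ge \mu\, c(R)$. The empty set is such a subset. Since $|R| \le D$, we have $c(R) \le (q+1)/2$. It follows that
$$
D_j(A \setminus R) \le \mu(j+1) \qquad \text{for } 0 \le j \le q.
$$
For $j+1 > (q+1)/2$ this holds because $D_j(A) \le D$. For smaller $j$, a subset of $A \setminus R$ violating it could be added to $R$. Now \eqref{eq:W2} gives $N_j(A \setminus R) \le \rho^{-j}\sqrt{\mu(j+1)KN}$. Summing over $j\le q$ and using $\rho > 1$ and $|R| \le D$ proves the claim.

If $\Sigma \ge N/20$, the claim gives $D \gg N \min\{1, (q+1)/K\}$, and we are done.

Suppose that $\Sigma < N/20$, and write $N' = N_{q+1}(A)$. By \eqref{eq:W1},
$$
2^{q+1}N' + 2^{q+2}(N - \Sigma - N') \le KN \le 2^{q+1}N.
$$
Thus $N' \ge N - 2\Sigma \ge 0.9N$, and hence also $K \ge 0.9 \cdot 2^{q+1}$. Inequality \eqref{eq:W3} with $q+1$ in place of $q$ shows that $D_{q+1}(A) \ge 0.15N$. Finally, Lemma~\ref{lm:threshold} gives
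$$
D \ge \frac{1 - K/2^{q+1}}{q+1}\, D_{q+1}(A) \gg \frac{2^{q+1} - K}{(q+1)K}\, N. \qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:dim} and Proposition~\ref{prop:nonadaptive}}

\subsection{Random lattices}

We quote two results from the geometry of numbers.

\begin{Theorem}[Shapira and Weiss {\cite[Proposition 3]{SW}}] \label{thm:SW}
There is an absolute $c > 0$ such that for all large $d$ some lattice $\Lambda \subset \mathbb{R}^d$ of covolume $1$ has the following property: every subgroup of rank $k$, with $1 \le k < d$, has covolume at least $(cd)^{k(d-k)/(2d)}$.
\end{Theorem}

\begin{Theorem}[Regev and Stephens-Davidowitz \cite{RS}] \label{thm:RS}
Let $\Lambda'$ be a lattice of rank $n \geq 1$ all of whose nonzero subgroups have covolume at least $1$. Then $\sum_{v \in \Lambda'} e^{-\pi T^2 |v|^2} \le 3/2$ for $T = 10(\log n + 2)$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
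Fix $L = 2^{C+2}$, let $d$ be large, and take $\Lambda$ from Theorem~\ref{thm:SW}. The case $k=1$ shows that distinct points of $\Lambda$ are at distance at least $c_1\sqrt d$, for an absolute $c_1 \in (0,1)$. Let $\Omega$ be the Euclidean ball of volume $L^d$ centered at $0$. Comparison with a cube shows that its radius satisfies $r \le L\sqrt d/2$. We will take $A = (\Lambda + x) \cap \Omega$ for a suitable $x$, and identify $\Lambda + x$ with $\Z^d$ by an affine map.

For distinct $u, v \in A$ we have
$$
\Big|\frac{u+v}{2}\Big|^2 \le r^2 - \frac{c_1^2 d}{4} \le \kappa^2 r^2, \qquad \text{where } \kappa := \sqrt{1 - c_1^2/L^2} \in (\tfrac12, 1).
$$
Hence $|A+A| \le |A| + Z$ with $Z = |(\frac12\Lambda + x) \cap \kappa \Omega|$. For $x$ uniform modulo $\Lambda$, the expectations of $|A|$ and $Z$ are $L^d$ and $(2\kappa L)^d$. Choose $x$ so that
$$
|A| - \tfrac12 (2\kappa)^{-d} Z \ge \tfrac12 L^d.
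$$
Then $|A| \ge L^d/2$ and $|A+A| \le 3(2\kappa)^d|A|$. Put $\eta = \frac12\log_2(1/\kappa)$, which depends only on $C$, and $K = 2^{(1-\eta)d}$. For large $d$ we have $|A+A| \le K|A|$.

Let $H$ be an affine subspace of dimension at most $(1+\eta)\log_2 K = (1-\eta^2)d$ that contains at least two points of $A$. Translate $A \cap H$ by the negative of one of its points. The resulting vectors have length at most $L\sqrt d$ and generate a subgroup $\Lambda' \subset \Lambda$ of rank at most $(1-\eta^2)d$. Every subgroup of $\Lambda'$ of rank $k$ has covolume at least $t^k$, where $t = (cd)^{\eta^2/2}$. Theorem~\ref{thm:RS} applied to $t^{-1}\Lambda'$ gives
$$
|A \cap H| \le \tfrac32 \exp\big(100\pi(\log d + 2)^2 L^2 d/t^2\big) \le 2^d
$$
for large $d$. Therefore $|A \cap H|/|A| \le 2(2/L)^d \le 2^{-Cd} \le K^{-C}$. The bound $|A\cap H|\le 2^d$ is trivial for the remaining subspaces $H$, so this completes the proof.
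\end{proof}

\subsection{Compressions}

The use of compressions and down-sets in Freiman-type problems follows Green and Tao \cite{GT1, GT2}.

\begin{proof}[Proof of Proposition~\ref{prop:nonadaptive}]
Translate $A$ into $\Z_{\ge 0}^d$. The compression in direction $i$ replaces the intersection of $A$ with each line parallel to $\vec e_i$ by an initial segment of the same size. It preserves $|A|$. It does not increase $|A+A|$, since $|X+Y| \ge |X|+|Y|-1$ for nonempty $X,Y\subset\Z$. It does not increase any $|\pi_S(A)|$ either, since a union of initial segments is only as large as the longest of them. Every nontrivial compression decreases the total sum of the coordinates, so we may assume that $A$ is a down-set.

For $a \in A$, the points $2a - \xi$ with $\xi \in \{0,1\}^{\supp a}$ lie in $A+A$, and distinct pairs $(a,\xi)$ give distinct points. Thus $\sum_{a \in A} 2^{|\supp a|} \le K|A|$. Consequently the set $B$ of those $a \in A$ with $|\supp a| \le \lceil \log_2 K \rceil$ has size at least $|A|/2$. Some $w$ has at least $|B|^2/|A+A| \ge |A|/(4K)$ representations $w = b + b'$ with $b, b' \in B$. All these $b$ are supported in $S = \supp w$, and $|S| \le 2\lceil \log_2 K \rceil$.
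\end{proof}

\section{Proof of Theorem~\ref{thm:sumprod}}

As in \cite{ZP}, we identify a positive integer with its vector of prime valuations. Product sets become sumsets, and a query returns the valuation at one prime.

The following lemma is proved in \cite{ZP}, by an argument of Chang \cite{Chang}, with $\binom{2k}{2}$ in place of $2k-1$. The martingale point of view appears in \cite{HRSZ}.

\begin{lemma} \label{lm:lambda}
For every set $B$ of positive integers, $\lambda_k(B) \le (2k-1)^{\qc(B)}$.
\end{lemma}
\begin{proof}
We use the following inequality (see \cite{RX}): if $2 \le r < \infty$, $G \in L_r$ and $\mathbb{E}$ is a conditional expectation, then
$$
\|G\|_r^2 \le \|\mathbb{E}G\|_r^2 + (r-1)\|G - \mathbb{E}G\|_r^2.
$$
Let $F$ be a trigonometric polynomial with frequencies in $B$, and let $p$ be the first prime queried in an optimal strategy. Let $F_j$ be the part of $F$ whose frequencies have $p$-adic valuation $j$. Then $\sum_{i \ge j} F_i$ is the conditional expectation of $F$ with respect to the $p^{-j}$-periodic sets. Iterating the inequality gives $\|F\|_{2k}^2 \le (2k-1)\sum_j \|F_j\|_{2k}^2$. The lemma follows by induction on $\qc(B)$, since a singleton has $\lambda_k = 1$.
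\end{proof}

Put $q = \lceil \log_2 K \rceil$. By Theorem~\ref{thm:main} there is $A' \subset A$ with $|A'| \ge |A|/(4K)$ and $\qc(A') \le q$. For $n \in AA$ let $A_n = \{a \in A : n/a \in A'\}$. In valuation coordinates $A_n$ lies in a translate of $-A'$, so $\qc(A_n) \le q$. Each $a \in A$ belongs to exactly $|A'|$ of the sets $A_n$.

Let $\sum_{a \in A} |c_a|^2 = 1$. By the triangle inequality, Lemma~\ref{lm:lambda} and Cauchy--Schwarz,
\begin{align*}
\Big\| \sum_{a \in A} c_a e^{2\pi i a x} \Big\|_{2k} &\le \frac{(2k-1)^{q/2}}{|A'|} \sum_{n \in AA} \Big( \sum_{a \in A_n} |c_a|^2 \Big)^{1/2} \\
&\le (2k-1)^{q/2} \Big( \frac{|AA|}{|A'|} \Big)^{1/2}.
\end{align*}
Since $|AA|/|A'| \le 4K^2$, the theorem follows. \qed

\end{document}
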